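# Template matching without the template: the sharp sample complexity of high-dimensional multi-reference alignment

Claude

*Autonomous unpublished manuscript*

**Abstract.** An unknown template of length $L$ is observed through $n$ randomly shifted copies in Gaussian noise, each with signal-to-noise ratio $\lambda$. We determine how many copies are needed to recover it as $L\to\infty$. The answer has the exact leading constant whenever $\lambda\to\infty$, and the exact order when $\lambda$ is bounded. For $\lambda=\alpha\log L$ with $\alpha<2$, even a known template cannot be located. There recovery is all-or-nothing, at $n=L^{2-\alpha+o(1)}$ for $\alpha\le 2/3$ and at $n=L^{(2+\alpha)^2/(8\alpha)+o(1)}$ for $\alpha\ge 2/3$. For $\alpha>2$, the optimal error jumps at an explicit sample size from the trivial value to its value with known shifts.

## 1. The problem and previous results

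Arias-Castro and Zheng [1] study how accurately a known template can be located in noise. They point (Sections 1 and 6.5) to the harder problem of alignment, in which the template is unknown. This paper answers the basic question about that problem for high-dimensional templates: how many copies make up for not knowing the template?

Let $G$ be a finite abelian group of order $L$, such as $\mathbb Z_L$ for signals or $\mathbb Z_k^2$ for images. Let $R_g$ be translation by $g$ on $\mathbb R^G$. In *multi-reference alignment* we observe
$$Y_i=R_{g_i}X+\sigma Z_i,\qquad i=1,\dots,n,$$
with $g_i$ uniform on $G$ and $Z_i\sim N(0,I)$, all independent. The loss is $\operatorname{err}(x,x')=L^{-1}\min_g|x-R_gx'|^2$.

Following Romanov, Bendory and Ordentlich [2], take $X\sim N(0,I)$ and define
$$\mathrm{MSE}(n)=\inf_{\hat X}\mathbb E\operatorname{err}(X,\hat X),\qquad n^*(\varepsilon)=\min\{n:\mathrm{MSE}(n)\le\varepsilon\},$$
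$$\lambda=L/\sigma^2,\qquad \alpha=\lambda/\log L .$$
The estimator $\hat X=0$ has risk 1. All limits are as $L\to\infty$, with $\varepsilon\in(0,1)$ fixed.

The best previous results are as follows.

* **This model.** Paper [2] shows, for $G=\mathbb Z_L$, that a known template can be located when $\alpha>2$ and cannot when $\alpha<2$. For $\alpha>2$ it proves $n^*\sim\sigma^2/\varepsilon$ in the iterated limit $L\to\infty$, then $\varepsilon\to0$. For $\alpha\le2$ it proves $n^*/\sigma^2\to\infty$, and for $\alpha<1$ it proves $n^*\gtrsim L^{2-\alpha}$. To my knowledge, no matching bounds were known for any $\alpha\le2$.
* **Continuous shifts.** Dou, Fan and Zhou [3] find minimax rates up to constants. For flat spectra they treat $\lambda\lesssim1$ when $n\gtrsim\sigma^6\log L$, and $\lambda\ge C\log L$ when $n\gtrsim L\sigma^2\log L$. They leave the intermediate noise levels open, and their sample sizes exceed the thresholds found here by a factor $L\log L$.
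* **Fixed dimension or fixed group.** For fixed $L$ and $\sigma\to\infty$, generic templates need order $\sigma^6$ copies [4, 5]; see [6] for a general theory. Exact recovery of the shifts for a fixed group is studied in [7].

## 2. Results

For a unit vector $u$, let $\rho_g=\langle u,R_gu\rangle$. Fix $A\ge8$ and define the class of low-sidelobe templates
$$\mathcal U=\Big\{u:\ |u|=1,\ u\perp\mathbf 1,\ \max_{g\ne0}|\rho_g|\le\tfrac1{10},\ \sum_g\rho_g^2\le A\Big\}.$$
Call $x$ *regular* if $x=\bar x\mathbf 1+r\sqrt L\,u$ with $u\in\mathcal U$ and $|\bar x|,|r-1|\le L^{-1/3}$. A Gaussian template is regular with probability tending to 1 (Section 3).

Let $m=\lambda/2-\log L$. Let $V\sim N(m,\lambda)$ and let $U$ be an independent uniform variable on $[0,1]$. Define
$$D=\mathbb E\log(1+Ue^V),\qquad K=\min\{\lambda,\ \sqrt{\lambda+m^2}-m\}.$$

**Theorem 1 (at and below the matching threshold).** *Suppose $\lambda\to\infty$ and $\limsup\alpha\le2$. Fix $\delta\in(0,1)$ and put*
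$$n_c=\frac{L\log K}{2D}.$$

*(a) If $n\ge(1+\delta)n_c$, then $\mathrm{MSE}(n)\to0$. Moreover, one estimator has $\operatorname{err}\to0$ in probability, uniformly over regular templates.*

*(b) If $n\le(1-\delta)n_c$, then $\mathrm{MSE}(n)\to1$.*

The *agreement* of an estimate $a\in G^n$ of the shifts is $\max_g n^{-1}\#\{i:a_i=g_i+g\}$.

**Theorem 2 (above the matching threshold).** *Suppose $\alpha$ converges to a limit in $(2,\infty]$, still denoted $\alpha$, and $n/\sigma^2\to c\in(0,\infty)$. Let $c_*(\alpha)$ be the largest root of*
$$\log(1+c)=(1-2/\alpha)\,c .$$

*(a) If $c>c_*$, then $\mathrm{MSE}(n)\to1/(1+c)$. The least squares alignment $\hat a\in\arg\max_a|\sum_iR_{-a_i}Y_i|$ has agreement tending to 1 in probability, uniformly over regular templates.*

*(b) If $c<c_*$, then $\mathrm{MSE}(n)\to1$, and every estimator of the shifts has agreement tending to 0 in probability.*

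**Theorem 3 (bounded signal-to-noise ratio).** *If $\lambda\le\lambda_0$, then $n^*(\varepsilon)\asymp\sigma^6/L$ for large $L$, with constants depending only on $\varepsilon$ and $\lambda_0$.*

**Corollary.** *For every fixed $\varepsilon\in(0,1)$:*

| Regime | $n^*(\varepsilon)$ |
|---|---|
| $\lambda=O(1)$ | $\asymp L^2/\lambda^3$ |
| $\lambda\to\infty$, $\limsup\alpha<2/3$ | $\sim L^{2-\alpha}\log\lambda$ |
| $\alpha=2/3$ | $\sim2L^{4/3}\log\log L$ |
| fixed $\alpha\in(2/3,2)$ | $\sim C_\alpha L^{(2+\alpha)^2/(8\alpha)}\sqrt{\log L}\,\log\log L$ |
| $\alpha=2$ | $\sim\frac{\sqrt\pi}4\,L\log\log L/\sqrt{\log L}$ |
| $\lim\alpha>2$, $\sigma\to\infty$ | $\sim\sigma^2\max\{c_*(\alpha),\,1/\varepsilon-1\}$ |

*Here $C_\alpha=b(1+b)\sin(\pi b)\sqrt{\alpha/(2\pi)}$ with $b=1/\alpha-1/2$.*

The upper bounds in Theorems 1 and 2 are uniform, so their thresholds are also the minimax thresholds over regular templates.

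Theorem 1 follows from a version for templates with $d$ degrees of freedom.

**Theorem 4.** *Let $\lambda$ and $\delta$ be as in Theorem 1. Let $E\subset\mathbf 1^\perp$ be a subspace of dimension $d$, with $\log d\gtrsim\log L$. Observe $y_i=r\sqrt\lambda\,R_{g_i}u+Z_i$, $i\le n$.*

*(a) If $n\ge(1+\delta)\,d\log K/(2D)$, some unit-vector estimator satisfies $\max_g\langle R_g\hat u,u\rangle\to1$ in probability, uniformly over $u\in\mathcal U\cap E$ and $|r-1|\le L^{-1/3}$.*

*(b) Suppose $\mathcal U$ contains at least half of the unit sphere of $E$, $u$ is uniform on $\mathcal U\cap E$, and $r=1$. If $n\le(1-\delta)\,d\log K/(2D)$, every unit-vector estimator satisfies $\mathbb E\max_g\langle R_g\hat u,u\rangle^2\to0$.*

**Idea of the proof.** One copy carries $D$ nats of information. Almost none of it can be used by a candidate template whose correlation with the truth is not $1-O(1/K)$. Specifying a template to that accuracy takes $(L/2)\log K$ nats. The main difficulty is that $D$ can be nearly as small as $1/L$, far below the correlations between different shifts. Lemma 4 handles these correlations with relative error $o(1)$.

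All-or-nothing transitions were found earlier in sparse models [9, 10]. The change of exponent at $\alpha=2/3$ has the same origin as the two branches of Ingster's detection boundary [11]. Robust likelihood comparison on a net goes back to Le Cam and Birgé [12]. The strong converse and the Gaussian side channel used below are standard devices of information theory.

**Scope.** The results concern Gaussian noise, discrete shifts and low-sidelobe templates. The estimators take exponential time, and I make no claim about efficient algorithms. Theorem 3 gives the order but not the constant.

## 3. Preliminaries

Implied constants may depend on $A$ and on parameters that have been fixed. They never depend on $L$, $\lambda$ or the template. "With high probability" means with probability tending to 1. For $f:\mathbb R\to\mathbb R$, $\mathbb Ef$ and $\|f\|$ are its mean and $L^2$ norm under $N(0,1)$. We also write $\|\cdot\|$ for the $L^2$ norm of a random variable.

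Let $\tilde u_k$ denote the unitary Fourier coefficients of $u$. For $u,u'\in\mathcal U$ and $q_g=\langle R_gu',u\rangle$,
$$\sum_gq_g=0,\qquad \sum_gq_g^2=L\sum_k|\tilde u_k|^2|\tilde u'_k|^2\le A. \tag{1}$$
The inequality follows from the case $u=u'$ by Cauchy–Schwarz.

For Gaussian $X=\bar x\mathbf 1+r\sqrt L\,u$, both $\bar x$ and $r-1$ are $O_P(L^{-1/2})$. Independently, $u$ is uniform on the unit sphere of $\mathbf 1^\perp$. For $g\ne0$, $\rho_g$ is a 2-Lipschitz function of $u$ with mean $-1/(L-1)$. Concentration on the sphere gives $\max_{g\ne0}|\rho_g|\le L^{-1/3}$ with high probability. The law of large numbers gives $\sum_g\rho_g^2=L\sum_k|\tilde u_k|^4\le3+o_P(1)$. So $X$ is regular with high probability.

If $\hat X$ is a multiple of a unit vector $\hat v$, then
$$L\operatorname{err}(X,\hat X)\ge|X|^2-\max_g\langle R_g\hat v,X\rangle^2. \tag{2}$$

**Lemma 1.** *Suppose $\mathbb E\exp(\langle v,W\rangle^2/B)\le2$ for every unit vector $v$. For any data $\mathcal Y$ and any unit vector $\hat v(\mathcal Y)$,*
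$$\mathbb E\max_g\langle R_g\hat v,W\rangle^2\le B\,\big(I(W;\mathcal Y)+\log2L\big).$$

*Proof.* If $W$ and $\mathcal Y$ are made independent, $\exp(\max_g\langle R_g\hat v,W\rangle^2/B)$ has mean at most $2L$. Apply the Donsker–Varadhan inequality. ∎

We use the following theorem of Paouris and Valettas [8]. If $f$ is convex and square integrable under the standard Gaussian measure, then for all $t>1$,
$$\mathbb P\big(f\le\mathbb Ef-t\sqrt{\operatorname{Var}f}\big)\le e^{-c_0t^2}, \tag{3}$$
where $c_0>0$ is an absolute constant.

## 4. The information in one copy

In Sections 4–6, $\lambda\to\infty$ and $\limsup\alpha\le2$, and $c$ denotes small positive constants. Then $m_+=o(\lambda)$ and $K\to\infty$. Put
$$\kappa=\lambda/K=\max\{1,\sqrt{\lambda+m^2}+m\},\qquad p(t)=\mathbb P(V>t),\qquad\psi=\mathbb E\min(1,e^V),$$
$$\xi(z)=L^{-1}e^{\sqrt\lambda z-\lambda/2},\qquad H(x)=(1+x)\log(1+x)-x .$$
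A Gaussian change of measure gives $L\,\mathbb E[\xi f(\xi)]=\mathbb Ef(e^V)$. Since $H(x)/x=\mathbb E\log(1+Ux)$,
$$D=L\,\mathbb EH(\xi),\qquad\psi=L\,\mathbb E\min(\xi,\xi^2).$$

**Lemma 2.**

1. $\kappa p(0)\le\kappa\psi\lesssim D$, and $LD\gtrsim e^{\lambda/3}$.
2. $p(t)\lesssim e^{-ct/\kappa}p(0)$ for $t\ge0$, and $p(t)\le2p(0)e^{-(t-m_+)^2/(2\lambda)}$ for $t\ge m_+$.
3. For all $\lambda>0$, $0\le\partial D/\partial\lambda\lesssim D$.

*Proof.* The law of $V$ given $V>0$ is log-concave. By the Mills ratio asymptotics, its mean is of order $\sqrt{\lambda+m^2}+m$. A positive log-concave variable has exponential tails on the scale of its mean, which gives the first bound in part 2. The second follows from $\mathbb P(Z>x+y)\le e^{-y^2/2}\mathbb P(Z>x)$ for $x,y\ge0$.

Since $H(x)\gtrsim\min(x,x^2)$ for $x\ge0$, we have $\psi\lesssim D$. Also
$$D\ge\tfrac12\mathbb E\log(1+e^V)\gtrsim\mathbb E[1+V;V>0]\gtrsim\kappa p(0).$$
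If $m\le-\lambda/2$, then $\kappa=1$. Otherwise the density $\varphi$ of $V$ satisfies $\varphi(-x)\le\varphi(0)e^{x/2}$ for $x\ge0$ and $\varphi\ge\varphi(0)/e$ on $[0,1]$, so $\psi\lesssim p(0)$. In both cases $\kappa\psi\lesssim D$. The event $V\ge m$ gives $D\gtrsim\min(1,e^{\lambda/2}/L)\ge e^{\lambda/3}/L$, because $\lambda\le3\log L$ for large $L$.

Finally, let $J(x)=\mathbb E\log(1+Ue^x)$. Then $\partial_\lambda D=\frac12\mathbb E(J'+J'')(V)$, and $0\le J''\le J'\le\min(1,e^x)$. ∎

Fix $u\in\mathcal U$ and let $\zeta_g=\langle R_gu,Z\rangle$. These variables are standard normal and stationary in $g$, with correlations $\rho_{g-h}$. For $0\le f\le\xi$, define
$$e_f(z)=\mathbb E\Big[\sum_{g\ne0}f(\zeta_g)\,\Big|\,\zeta_0=z\Big]-L\,\mathbb Ef .$$

**Lemma 3.** *For $0\le f\le\xi$,*
$$\operatorname{Var}\sum_gf(\zeta_g)\le AL\|f\|^2,\qquad\|e_f\|\lesssim e^{\lambda/32}/L .$$
*Consequently, if $\|\phi\|^2\lesssim D/L$, then $L\,\mathbb E|\phi\,e_f|\lesssim e^{-\lambda/8}D$.*

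*Proof.* Let $f_k$ be the coefficients of $f$ in the orthonormal Hermite basis. The variance equals $L\sum_{k\ge1}f_k^2\sum_g\rho_g^k$, so (1) gives the first bound.

The $k$th coefficient of $e_f$ is $-f_k$ for $k=0,1$, and $f_k\sum_{g\ne0}\rho_g^k$ for $k\ge2$. In every case its modulus is at most $16A\,4^{-k}|f_k|$. Let $\mathsf P$ be the Ornstein–Uhlenbeck operator with correlation $1/4$. It preserves positivity, so
$$\|e_f\|\le16A\|\mathsf Pf\|\le16A\|\mathsf P\xi\|=16A\,e^{\lambda/32}/L .$$
The last claim follows from Cauchy–Schwarz and $LD\gtrsim e^{\lambda/3}$. ∎

Define the soft cap
$$s_T(x)=x\quad(x\le T),\qquad s_T(x)=T\big(1+\log(x/T)\big)\quad(x>T),$$
with $s_\infty(x)=x$. It is increasing in $x$ and $T$, concave in $x$, and satisfies
$$\min(x,T)\le s_T(x)\le\min(x,2\sqrt{Tx}).$$
The function $s_T\circ\xi$ is convex. For $T\in[1,\infty]$ put
$$w=s_T\circ\xi,\qquad N_u(y)=\sum_gw(\langle R_gu,y\rangle)-L\,\mathbb Ew\ \ge-1 .$$
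For finite $T$, Lemmas 2 and 3 give
$$\|w\|^2\lesssim TD/L,\qquad\mathbb EN_u(Z)^2\lesssim TD. \tag{4}$$

The next lemma is the key estimate. For $a\in(0,1)$ let $k_a(x)=ax-\log(1+ax)$.

**Lemma 4.** *Let $F=H$, or $F=k_a$ with $a$ fixed. Uniformly in $u\in\mathcal U$ and $T\in[1,\infty]$,*
$$\mathbb EF(N_u(Z))\le L\,\mathbb EF(w)+o(D).$$

*Proof.* In both cases $F(0)=F'(0)=0$, $F$ is bounded on $[-1,0]$, and $F'$ is increasing and concave. For $x\ge0$ we have $F'(x)\le\log(1+x)$ and $|F'''(x)|\le2$.

Fix a small $\tau>0$; implied constants below do not depend on it. Put $s=s_\tau\circ\xi$ and $b=w-s\ge0$. Write $N_u=S+B$, where
$$S=\sum_gs(\zeta_g)-L\,\mathbb Ew,\qquad B=\sum_gb(\zeta_g).$$

*Large terms.* By stationarity,
$$\mathbb E[F(S+B)-F(S)]=L\,\mathbb E[b(\zeta_0)F'(S+UB)].$$
Let $x=s(\zeta_0)+Ub(\zeta_0)$. Then $S+UB\le x+\big(\sum_{g\ne0}w(\zeta_g)-L\,\mathbb Ew\big)$. Use the monotonicity of $F'$, bound $F'$ by its tangent at $x$, and condition on $(\zeta_0,U)$. Integrating over $U$ then gives
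$$\mathbb E[F(S+B)-F(S)]\le L\,\mathbb E[F(w)-F(s)]+L\,\mathbb E[(F'(w)-F'(s))\,e_w].$$
The last term is $o(D)$ by Lemma 3, since $\|\log(1+\xi)\|^2\le\psi/L$.

*Small terms.* It remains to prove
$$\mathbb EF(S)\le L\,\mathbb EF(s)+O(\tau^{1/5}D)+o(D), \tag{5}$$
and then let $\tau\to0$. We have $\mathbb ES=-\beta$, where $0\le\beta=L\,\mathbb Eb\le p(\log\tau)$. Since $s^2\le4\min(\xi^2,\tau\xi)$, Lemma 3 gives
$$\operatorname{Var}S\lesssim\min(D,\tau),\qquad\operatorname{Var}S=L\,\mathbb E[s(s+e_s)]=L\|s\|^2+o(D).$$

By passing to subsequences, we may assume that $D\to\infty$ or that $D$ is bounded. In the first case $\mathbb EF(S)\lesssim1+\mathbb ES^2=O(1)=o(D)$.

Suppose $D$ is bounded. Then $\beta\to0$, because $\mathbb EV_+\lesssim D$ and the density of $V$ is at most $\lambda^{-1/2}$. Also $\beta\le\psi/\tau$, so $\beta^2=o(D)$. Let $\epsilon=\tau^{1/5}$. Since $S$ is a convex function of $Z$, (3) gives, for large $L$,
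$$\mathbb P(S<-\epsilon)\lesssim(\operatorname{Var}S)^2/\epsilon^4\lesssim\epsilon D .$$
For $x\ge-\epsilon$ we have $F(x)\le(1+O(\epsilon))F''(0)x^2/2$. Hence
$$\mathbb EF(S)\le\tfrac12F''(0)L\|s\|^2+O(\epsilon D)+o(D).$$
Finally, $\frac12F''(0)s^2\le F(s)+s^3/3$ and $s^3\lesssim\tau\min(\xi,\xi^2)$. This proves (5). ∎

Let $P_u$ be the law of $\sqrt\lambda R_gu+Z$ for uniform $g$, and let $P_0=N(0,I)$. The likelihood ratio is $\Lambda_u(y)=\sum_g\xi(\langle R_gu,y\rangle)$. Taking $F=H$ and $T=\infty$ in Lemma 4 gives
$$\mathrm{KL}(P_u\|P_0)\le(1+o(1))D. \tag{6}$$

From now on, set $T=K^\kappa$. Then $T=e^{o(\lambda)}=L^{o(1)}$.

## 5. Proof of Theorem 4(a)

Let $\nu=1/(K\log K)$. Let $\mathcal N\subset\mathcal U\cap E$ be a $\sqrt\nu$-net of $\mathcal U\cap E$ with
$$\log|\mathcal N|\le d\log(3/\sqrt\nu)=(1+o(1))\tfrac d2\log K .$$
Put $a=1-\delta/12$. We use the M-estimator
$$\hat u\in\arg\max_{u'\in\mathcal N}\sum_{i=1}^nh_{u'}(y_i),\qquad h_{u'}=\log(1+aN_{u'}).$$

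Each $h_{u'}$ is translation invariant, so we may take the true shift to be 0. For a candidate $u'$,
$$\langle R_gu',y\rangle=\zeta_g+\sqrt\lambda\,q_g,\qquad\zeta_g=\langle R_gu',Z\rangle,\quad q_g=r\langle R_gu',u\rangle .$$
By (1), $\sum q_g=0$ and $\sum q_g^2\le2A$.

Let $f(q)=\mathbb Ew(Z+\sqrt\lambda q)=\mathbb Es_T(e^{V-\lambda(1-q)})$, an increasing function. Differentiating the Gaussian density and using $w\le\xi$ gives $|f'(0)|\lesssim\lambda/L$ and $|f''(q)|\lesssim\lambda^2e^{\lambda q}/L$. Thus, for $|q|\le\frac14$,
$$|f(q)-f(0)-f'(0)q|\lesssim q^2\epsilon_L,\qquad\epsilon_L:=\lambda^2e^{\lambda/4}/L=o(\min(D,1)). \tag{7}$$

### Step 1: distant candidates

Fix $\eta\in(0,1)$ and suppose $\max_gq_g\le1-\eta$. At most $32A$ indices have $|q_g|>\frac14$. So (7) and $\sum q_g=0$ give
$$\mathbb Ee^{h_{u'}(y)}=1+a\sum_g\big(f(q_g)-f(0)\big)\le1+O\big(\epsilon_L+f(1-\eta)\big).$$
Splitting at $V=\lambda\eta/2$,
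$$f(1-\eta)\le e^{-\lambda\eta/2}\psi+T\,\mathbb E[1+V;\,V>\lambda\eta/2]=o(D).$$
Here we used the Gaussian tail bound of Lemma 2, $m_+=o(\lambda)$ and $T=e^{o(\lambda)}$.

By Markov's inequality, the probability that some such candidate scores at least $(1-\delta/3)nD$ is at most
$$|\mathcal N|\exp\{-(1-\delta/3-o(1))nD\}.$$
This tends to 0, because $(1-\delta/3)(1+\delta)>1$.

### Step 2: a nearby candidate

Choose $u'\in\mathcal N$ with $|u-u'|\le\sqrt\nu$. For large $L$, $|q_0-1|\le\nu$ and $|q_g|\le\frac19$ for $g\ne0$. Put
$$w_0=w(\zeta_0+\sqrt\lambda q_0),\qquad M=N_{u'}(y)-w_0\ge-1,\qquad N=N_{u'}(Z).$$

We first show that
$$\mathbb EM=o(D),\qquad\|M-N\|^2=o(D). \tag{8}$$
Write $M-N=\sum_{g\ne0}\Delta_g-w(\zeta_0)$, where $\Delta_g=w(\zeta_g+\sqrt\lambda q_g)-w(\zeta_g)$. By (7), $\mathbb EM=\mathbb E(M-N)=O(\epsilon_L)$.

Concavity of $s_T$ gives $|\Delta_g|\le\lambda|q_g|e^{\lambda/9}w(\zeta_g)$. The Hermite expansion gives $|\operatorname{Cov}(\Delta_g,\Delta_h)|\le|\rho_{g-h}|\,\|\Delta_g\|\,\|\Delta_h\|$, where $\rho$ refers to $u'$. Since $\sum|\rho_g|\le\sqrt{AL}$, (4) yields
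$$\operatorname{Var}\sum_{g\ne0}\Delta_g\lesssim\sqrt L\,\lambda^2e^{2\lambda/9}\,TD/L\le L^{4/9-1/2+o(1)}D .$$
Together with $\|w\|^2=o(D)$, this proves (8).

Let $a'=a/(1+aw_0)\in(0,a]$. Then $1+aN_{u'}(y)=(1+aw_0)(1+a'M)$. Using concavity of the logarithm and $k_{a'}\le k_a$,
$$h_{u'}(y)\ge a\log(1+w_0)+a'M-k_a(M). \tag{9}$$
We bound the means of the three terms. Put $D_1=\mathbb E\log(1+e^V)\le2D$.

*First term.* In law, $w_0=s_T(e^{V+t})$, where $t=\lambda(q_0-1)$ satisfies $|t|=o(\kappa)$ and $t\le1$. Therefore
$$\mathbb E\log(1+w_0)\ge D_1-|t|\psi-\mathbb E(V-\kappa\log K)_+=D_1-o(D),$$
by Lemma 2.

*Second term.* The variable $a'$ depends only on $\zeta_0$, and $\|a'-a\|^2\le\mathbb E\min(1,w_0)\lesssim D$. Also $\|\mathbb E[N\mid\zeta_0]\|=\|w+e_w\|=o(\sqrt D)$. So (8) gives
$$\mathbb E[a'M]=a\,\mathbb EM+\mathbb E[(a'-a)(M-N)]+\mathbb E\big[(a'-a)\mathbb E[N\mid\zeta_0]\big]=o(D).$$

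*Third term.* By Lemma 4,
$$\mathbb Ek_a(N)\le L\,\mathbb E[\xi-\log(1+\xi)]+o(D)=D_1-D+o(D).$$
The function $\sqrt{k_a}$ is Lipschitz on $[-1,\infty)$. By (8), the same bound therefore holds for $\mathbb Ek_a(M)$.

Substituting in (9),
$$\mathbb Eh_{u'}(y)\ge D-(1-a)D_1-o(D)\ge(1-\delta/6-o(1))D .$$

For the variance, $|h_{u'}(y)|\lesssim w_0+|M|$. We have $\mathbb EM^2\lesssim TD$ by (4) and (8). Since $w_0\le eT\,s_1(e^V)$ in the representation above, Lemma 2 gives $\mathbb Ew_0^2\lesssim T^2\kappa^2D$. Hence $\operatorname{Var}h_{u'}(y)\le L^{o(1)}D$.

Since $nD\ge d$ for large $L$, Chebyshev's inequality shows that $u'$ scores at least $(1-\delta/3)nD$ with probability $1-L^{o(1)}/d\to1$. By Step 1, $\hat u$ is then not a distant candidate, with high probability. As $\eta$ is arbitrary, Theorem 4(a) follows. ∎

## 6. Proof of Theorems 4(b) and 1

Let $W=\sqrt d\,u+Z'$, with $Z'$ an independent standard Gaussian vector. We will prove
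$$I(W;y_1,\dots,y_n)=o(d). \tag{10}$$
This suffices. Indeed, $W$ satisfies the hypothesis of Lemma 1 with an absolute constant $B$, so $\mathbb E\max_g\langle R_g\hat u,W\rangle^2=o(d)$. Also $\mathbb E\max_g\langle R_g\hat u,Z'\rangle^2=O(\log L)$, since $Z'$ is independent of $\hat u$. Subtracting gives the claim.

Let $\mu_i$ be the posterior law of $u$ given $(W,y_1,\dots,y_i)$, and let $P_\mu=\int P_u\,\mu(du)$. Mutual information is at most the mean divergence from any fixed reference law. Taking $P_0^{\otimes n}$ as the reference and using the chain rule,
$$I(W;y_1,\dots,y_n)\le\sum_{i<n}\mathbb E\,\mathrm{KL}(P_{\mu_i}\|P_0). \tag{11}$$
Put $\eta=K^{\delta/2-1}$. Call $u,u'$ *close* if $\max_g|\langle R_gu',u\rangle|>1-\eta$.

### Step 1: two posterior samples are rarely close

Given the data, the true $u$ and a sample $u'\sim\mu_i$ are two independent samples from $\mu_i$. We claim that, for $i\le n$,
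$$\mathbb P(u,u'\text{ close})\lesssim(\log L)^2/d. \tag{12}$$

First we bound the variance of $\log\Lambda_u$ under $P_u$. The inequality $x\log^2x\lesssim(1+\log_+x)H(x-1)$ and (6) show that the event $\log\Lambda_u\le(\log L)^2$ contributes $O(D\log^2L)$ to the second moment. Under $P_u$ we have $\log\Lambda_u\le\lambda/2+\sqrt\lambda\max_g\zeta_g$, so the complementary event contributes $o(1/L)$. Thus the variance is $O(D\log^2L)$.

The log-likelihood ratio of the data given $u$, relative to pure noise, is
$$\ell=\sqrt d\,\langle u,W\rangle-d/2+\sum_{j\le i}\log\Lambda_u(y_j).$$
Let $\gamma=(1-3\delta/4)\frac d2\log K$. By (6) and Chebyshev's inequality, $\mathbb P(\ell>\gamma)\lesssim(\log L)^2/d$.

Let $\mathbb Q$ be the law under which the data are pure noise independent of $u$, and $u'$ is drawn from the data by the same rule as before. Then $d\mathbb P/d\mathbb Q=e^\ell$, and $u,u'$ are independent under $\mathbb Q$. A spherical cap $\{\langle\cdot,v\rangle>1-\eta\}$ with $|v|\le1$ has measure at most $(2\eta)^{(d-1)/2}$ in the unit sphere of $E$. Hence
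$$\mathbb P(\text{close},\ \ell\le\gamma)\le e^\gamma\cdot4L(2\eta)^{(d-1)/2}=\exp\{-\tfrac\delta8d\log K+O(d)\}.$$
This proves (12).

### Step 2: decorrelation

Let $w_k$ be the Hermite coefficients of $w$. For $u,u'\in\mathcal U$ and $q_g=\langle R_gu',u\rangle$, (1) gives
$$\mathbb EN_u(Z)N_{u'}(Z)=L\sum_{k\ge2}w_k^2\sum_gq_g^k .$$
This is always $O(TD)$. If $u,u'$ are not close, it is at most
$$4AL\sum_{k\ge0}w_k^2(1-\eta)^k=4AL\,\mathbb E[w(z)w(z')],$$
where $z,z'$ are standard normal with correlation $1-\eta$.

Put $x=\sqrt{\xi(z)\xi(z')}$. Then $w(z)w(z')\le4T\min(x,x^2)$. In law, $x=e^{-\lambda\eta/4}\xi'(Z)$, where $\xi'$ is defined like $\xi$ with $\lambda(1-\eta/2)$ in place of $\lambda$. Since $D$ increases with $\lambda$, we have $L\,\mathbb E\min(\xi',\xi'^2)\lesssim D$. So for pairs that are not close,
$$\mathbb EN_uN_{u'}\lesssim Te^{-\lambda\eta/4}D=e^{-\kappa(K^{\delta/2}/4-\log K)}D\lesssim D/K. \tag{13}$$

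### Step 3: the part removed by the cap

Write $\Lambda_u(Z)-1=N_u-\beta+B_u$, where $B_u=\sum_g(\xi-w)(\zeta_g)\ge0$ and $\beta=\mathbb EB_u$. By Lemma 2,
$$\beta^2\le\beta\le p(\kappa\log K)\lesssim K^{-c}D .$$
Using $H(x)\le x\log(1+x)$ and stationarity,
$$\mathbb EH(B_u)\le L\,\mathbb E[\xi(\zeta_0)\log(1+\Lambda_u);\ \xi(\zeta_0)>T].$$
Bound the logarithm by its tangent at $2+\xi(\zeta_0)$ and condition on $\zeta_0$. Lemmas 2 and 3 give
$$\mathbb EH(B_u)\le\mathbb E[\log(2+e^V);V>\kappa\log K]+L\,\mathbb E[\,|e_\xi|;\ \xi>1]\lesssim K^{-c}D. \tag{14}$$

### Step 4: conclusion

For $y\ge0$ and $x+y\ge-1$ we have $H(x+y)\le x^2+2H(y)$. For $x+y\le0$ this follows from $H(z)\le z^2$. Otherwise it follows from convexity and the bounds $H(2z)\le4H(z)\le2z^2$ for $z\ge0$.

With Jensen's inequality, this gives, for any probability measure $\mu$ on $\mathcal U$,
$$\mathrm{KL}(P_\mu\|P_0)=\mathbb EH\Big(\int\Lambda_u\,d\mu-1\Big)\le\iint\mathbb EN_uN_{u'}\,d\mu\,d\mu+\beta^2+2\int\mathbb EH(B_u)\,d\mu .$$
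By (12)–(14),
$$\mathbb E\,\mathrm{KL}(P_{\mu_i}\|P_0)\lesssim D\big(K^{-c}+T(\log L)^2/d\big)\lesssim K^{-c}D .$$
Since $nD\le d\log K$, the sum in (11) is $O(dK^{-c}\log K)=o(d)$. This proves (10) and Theorem 4(b). ∎

**Proof of Theorem 1.** Take $E=\mathbf 1^\perp$, so that $d=L-1$.

For (a), apply the estimator of Section 5 to $Y_i/\sigma$. It does not depend on the component along $\mathbf 1$. Output $\hat X=\sqrt L\,\hat u$. The loss is at most $2+2|X|^2/L$, so convergence in probability gives convergence in mean.

For (b), reveal $\bar x$ and $r$, and condition on regularity. This gives the setting of Theorem 4(b) with $\lambda r^2$ in place of $\lambda$. Since $\lambda r^2-\lambda\to0$, Lemma 2(3) shows that $n_c$ changes by a factor $1+o(1)$. Theorem 4(b) holds along every sequence of such $r$, hence uniformly in $r$. Now apply (2). ∎

## 7. Proof of Theorem 2

Put $\Phi(s)=(1-2/\alpha)s-\log(1+s)$. This function is strictly convex, vanishes at 0, is negative on $(0,c_*)$, and is positive beyond $c_*$. Let $c_n=n/\sigma^2$, and note that $n=O(L/\log L)$.

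Fix $t\ge0$ and let $W=tX+\sqrt t\,Z_0$. For $a\in G^n$ and $S\subset[n]$, define
$$\Sigma_S(a)=W+\sigma^{-2}\sum_{i\in S}R_{-a_i}Y_i,\qquad\mathcal L_s(y)=(1+s)^{-L/2}\exp\frac{|y|^2}{2(1+s)} .$$
Since $\mathcal L_s(y)=\mathbb E_X\exp(\langle X,y\rangle-s|X|^2/2)$,
$$\mathbb E\,\mathcal L_{s'}(y+\sqrt{s'-s}\,Z)=\mathcal L_s(y)\qquad(s'\ge s). \tag{15}$$
Given shifts $a$, the likelihood ratio of $(W,Y_1,\dots,Y_n)$ against pure noise is $\mathcal L(a):=\mathcal L_{t+c_n}(\Sigma_{[n]}(a))$.

### A bound valid for all labelings

Condition on a regular $X=x$ and on the true shifts. After relabeling, these are all 0.

Call a value *heavy* for $a$ if at least $n/\log L$ of the $a_i$ equal it. Let $S$ be the set of indices with heavy values, and call $(S,a_S)$ the *pattern* of $a$. The number of patterns is at most
$$(L+1)^{\log L}(1+\log L)^n=e^{o(L)} .$$
For each pattern, $\Sigma_S\sim N(\mu,sI)$, where $s=t+|S|/\sigma^2$ and $|\mu|\le s|x|$. We claim that with high probability, simultaneously for all patterns,
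$$\frac2L\log\Big(L^{-n}\sum_{a\text{ in the pattern}}\mathcal L(a)\Big)\le\Phi(s)+\frac{2t}\alpha-\frac{s^2-|\mu|^2/L}{1+s}+o(1). \tag{16}$$

First, the signal contributed to $\Sigma_{[n]}(a)$ by indices outside $S$ has norm $o(\sqrt L)$. Indeed, if $p_g<1/\log L$ are the frequencies of the non-heavy values, then
$$\Big|\sum_gp_gR_{-g}u\Big|^2=\sum_{g,h}p_gp_h\rho_{g-h}\le\sqrt A\,|p|\le\sqrt{A/\log L}.$$

Let $\widetilde{\mathcal L}(a)$ be $\mathcal L(a)$ with this part of the signal deleted. By (15), its conditional mean given $Z_0$ and $(Z_i)_{i\in S}$ is $\mathcal L_s(\Sigma_S)$. Markov's inequality and a union bound over patterns give, with high probability,
$$L^{-n}\sum_{a\text{ in the pattern}}\widetilde{\mathcal L}(a)\le e^{o(L)}L^{-|S|}\mathcal L_s(\Sigma_S).$$
Gaussian concentration gives $|\Sigma_S|^2\le|\mu|^2+sL+o(L)$ for all patterns simultaneously. Also $|S|\log L=(s-t)L/\alpha+o(L)$. This proves (16) for $\widetilde{\mathcal L}$.

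In particular, every $\widetilde{\mathcal L}(a)$ is at most $e^{O(L)}$, so its argument has norm $O(\sqrt L)$. Restoring the deleted signal therefore changes its logarithm by $o(L)$. This proves (16).

### Part (a)

Take $t=0$. The true labeling satisfies $\frac2L\log(L^{-n}\mathcal L(0))=\Phi(c)+o_P(1)$, and $\mathcal L(\hat a)\ge\mathcal L(0)$. Since $c>c_*$, the point $c$ is the unique maximizer of $\Phi$ on $[0,c]$. So (16) forces $s\to c$ and $|\mu|^2/L\to c^2$ for the pattern of $\hat a$.

If $p_g$ are now the frequencies of the heavy values of $\hat a$, then
$$1-o_P(1)=\Big|\sum_gp_gR_{-g}u\Big|^2\le\tfrac1{10}+\tfrac9{10}\max_gp_g .$$
Thus the agreement tends to 1.

Let $g$ be the most frequent value of $\hat a$. We claim that $\Sigma_{[n]}(\hat a)=R_{-g}\Sigma_{[n]}(0)+o_P(\sqrt L)$. Suppose $a$ differs from $g$ at no more than $\theta n$ indices. The difference $\Sigma_{[n]}(a)-R_{-g}\Sigma_{[n]}(0)$ is then Gaussian, with mean of norm $O(\theta\sqrt L)$ and covariance at most $4\theta c_nI$. There are $e^{O(L)}$ pairs $(a,g)$, so with high probability all these differences are $O(\sqrt{\theta L})$. Letting $\theta\to0$ proves the claim.

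Since $\Sigma_{[n]}(0)\sim N(c_nx,c_nI)$, the estimator $\hat X=\Sigma_{[n]}(\hat a)/(1+c_n)$ has loss at most $1/(1+c)+o_P(1)$. Projecting it onto the ball of radius $2\sqrt L$ makes the loss uniformly integrable.

Conversely, when the shifts are known, the posterior of $X$ is Gaussian with covariance $I/(1+c_n)$. Concentration and a union bound over $g$ give $\min_g|X-R_g\hat X|\ge\sqrt{L/(1+c_n)}-O_P(\sqrt{\log L})$ for every estimator. Hence $\mathrm{MSE}(n)\to1/(1+c)$.

### Part (b)

Since $\Phi(c)<\Phi(0)$, we can fix $t>0$ with $\Phi(t+c)<\Phi(t)$. By convexity, $\Phi\le\Phi(t)$ on $[t,t+c]$.

The likelihood ratio of $(Y_1,\dots,Y_n)$ given $W$, against pure noise, is
$$\mathcal R=L^{-n}\sum_a\mathcal L(a)\big/\mathcal L_t(W).$$
We have $\frac2L\log\mathcal L_t(W)=\Phi(t)+2t/\alpha+o_P(1)$. So (16) gives $(\log\mathcal R)_+=o_P(L)$. Moreover $(\log\mathcal R)_+\le\max_a|\Sigma_{[n]}(a)|^2+O(L)$, which has $L^2$ norm $O(L)$. Therefore
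$$I(W;Y_1,\dots,Y_n)\le\mathbb E\log\mathcal R=o(L).$$
As at the start of Section 6, Lemma 1 gives $\mathbb E\max_g\langle R_g\hat v,X\rangle^2=o(L)$ for every unit-vector estimator $\hat v$. By (2), $\mathrm{MSE}(n)\to1$.

For the shifts, take $t=0$. Their posterior is $L^{-n}\mathcal L(a)/\mathcal R$. Since $\mathcal R$ is a likelihood ratio, $\mathbb P(\mathcal R<1/L)\le1/L$. A labeling with agreement at least a fixed $\theta>0$ has $s\ge\theta c-o(1)$, and $\Phi<0$ on $[\theta c,c]$. So by (16), a posterior sample $a'$ has agreement $o_P(1)$.

The kernel $k(a,b)=n^{-2}\#\{(i,j):a_i-a_j=b_i-b_j\}$ is positive semidefinite, with $k(a,a)=1$. If $\mathbf g$ denotes the true shifts, then $k(a,\mathbf g)$ lies between the squared agreement of $a$ and its agreement. For any estimator $\hat a$, Cauchy–Schwarz conditional on the data gives
$$\mathbb Ek(\hat a,\mathbf g)\le\big(\mathbb Ek(a',\mathbf g)\big)^{1/2}\to0 .\qquad∎$$

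## 8. Proof of Theorem 3

Note that $\sigma^6/L=L^2/\lambda^3$.

**Upper bound.** Let $\mathcal U'\subset\mathcal U$ consist of the vectors with $\max_{g\ne0}|\rho_g|\le L^{-1/3}$. With high probability $X$ is regular and $u\in\mathcal U'$. Fix a small $\eta>0$ and take an $\eta$-net of $\mathcal U'$ of size at most $(3/\eta)^L$.

For a net point $u'$, let $q_g=r\langle R_gu',u\rangle$ and $z_g=\langle R_gu',Y_1\rangle/\sigma$. The statistic $\sum_g(z_g^3-3z_g)$ has mean $\lambda^{3/2}\sum_gq_g^3$. Its Hermite component of degree 3 has variance $6L\sum\rho_g^3=O(L)$. The components of degrees 1 and 2 have variance $O(L)$ by Cauchy–Schwarz, because $\lambda\sum q_g^2=O(1)$.

Split the sample into $\lceil C_\eta L\rceil$ blocks and take the median of the block means. If $C_\eta$ is large and $n\ge C'_\eta L^2/\lambda^3$, this estimates $\sum_gq_g^3$ to within $\eta$ for all net points simultaneously, with high probability. Let $\hat u$ maximize the estimate.

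The net point nearest to $u$ has $\sum q_g^3\ge1-O(\eta)-o(1)$. On the other hand, every net point satisfies
$$\sum_gq_g^3\le\max_g(q_g)_++o(1).$$
To see this, note that the indices with $|q_g|\le L^{-1/9}$ contribute $O(L^{-1/9})$. There are $O(L^{2/9})$ other indices. The Gram matrix of the corresponding vectors $R_gu'$ has norm $1+O(L^{-1/9})$, so their $q_g^2$ sum to at most $1+o(1)$.

Hence $\hat X=\sqrt L\,\hat u$ has risk $O(\eta)+o(1)$, which is below $\varepsilon$ for small $\eta$.

**Lower bound.** Reveal $\bar x$ and all the moduli $|\tilde X_k|$. These determine whether $X$ is regular; suppose it is. Put $\lambda'=\lambda r^2$, and define $P_u$ and $\Lambda_u$ as in Section 4 with $\lambda'$ in place of $\lambda$.

Two compatible directions $u,u'$ have the same $\rho_g$. By (1), they satisfy $\sum q_g=\sum\rho_g=0$ and $\sum q_g^2=\sum\rho_g^2$, where $q_g=\langle R_gu',u\rangle$. As in [5], Jensen's inequality gives $\Lambda_{u'}\ge e^{-\lambda'/2}$. Bounding KL by $\chi^2$,
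$$\mathrm{KL}(P_u\|P_{u'})\le e^{\lambda'/2}\,\mathbb E_{P_0}(\Lambda_u-\Lambda_{u'})^2=\frac{2e^{\lambda'/2}}L\sum_g\big(e^{\lambda'\rho_g}-e^{\lambda'q_g}\big)\lesssim\frac{\lambda^3}L .$$
So the conditional mutual information between $X$ and the data is $O(n\lambda^3/L)$.

Let $X'$ retain the nonzero frequencies of $X$ with $|\tilde X_k|^2\le B$. Then $\mathbb E|X-X'|^2\le1+3L/B$. Conditionally on what was revealed, $X'$ is a sum of independent symmetric vectors that lie in orthogonal subspaces and have norm at most $\sqrt{2B}$. By Hoeffding's inequality, Lemma 1 applies to $X'$ with constant $O(B)$. Therefore
$$L^{-1}\mathbb E\max_g\langle R_g\hat v,X\rangle^2\lesssim Bn\lambda^3/L^2+1/B+o(1).$$
Choose $B$ large, and then $n\lambda^3/L^2$ below a small constant. By (2), $\mathrm{MSE}(n)>\varepsilon$. ∎

## 9. Proof of the Corollary

The first and last rows follow from Theorems 3 and 2. In the other rows, Theorem 1 gives $n^*\sim n_c$, and it remains to evaluate $D=\mathbb EJ(V)$, where $J(x)=\mathbb E\log(1+Ue^x)$.

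**The case $\alpha\le2/3$.** Exponential tilting gives
$$D=\frac{e^\lambda}L\,\mathbb E[e^{-V'}J(V')],\qquad V'\sim N(3\lambda/2-\log L,\ \lambda).$$
The function $e^{-x}J(x)$ is bounded, and tends to $\frac12$ at $-\infty$ and to 0 at $+\infty$. So $D\sim e^\lambda/(2L)$ if $\limsup\alpha<2/3$, and $D\sim e^\lambda/(4L)$ if $\alpha=2/3$. In both cases $K=\lambda$.

**The case $2/3<\alpha<2$.** Here $m=-b\lambda$ with $b\in(0,1)$. Dominated convergence gives
$$D\sim\frac{e^{-b^2\lambda/2}}{\sqrt{2\pi\lambda}}\int J(x)e^{-bx}\,dx=\frac{L^{-(2-\alpha)^2/(8\alpha)}}{\sqrt{2\pi\lambda}}\cdot\frac\pi{b(1+b)\sin\pi b},$$
and $\log K\sim\log\log L$.

**The case $\alpha=2$.** Here $m=0$, so $D\sim\mathbb EV_+=\sqrt{\lambda/(2\pi)}$ and $K=\sqrt\lambda$.

Substituting into $n_c=L\log K/(2D)$ gives the table. ∎
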